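\documentclass[12pt]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{mathrsfs,amssymb,array,float,hyperref}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Clsc}{\operatorname{Cl}^{\mathrm{sc}}}
\newcommand{\typec}[1]{\ensuremath{\mathrm{(#1)}}}
\newcommand{\type}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\no}[1]{\ensuremath{#1^{\circ}}}
\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\swapnumbers
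\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{scorollary}[equation]{Corollary}
\newtheorem{slemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{convention}[subsection]{Convention}
\newtheorem{scase}[equation]{}

\title[Extremal curve germs with reducible fibers]{A short proof of the classification of threefold extremal curve germs with reducible fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mori and Prokhorov determined which types of components can occur together in a threefold extremal curve germ, and bounded their number. We give a shorter proof of their theorem. The difficult configurations are excluded by one argument: too few $3$-forms are defined along the first component to generate the canonical sheaf on a double structure of the second.
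\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An \emph{extremal curve germ} is an analytic germ $(X,C)$ of a terminal threefold along a connected reduced complete curve which admits a contraction $f\colon (X,C)\to (Z,o)$ with $f^{-1}(o)_{\mathrm{red}}=C$ and $-K_X$ relatively ample. If $f$ is birational, the germ is \emph{divisorial} when $f$ contracts a surface and \emph{flipping} when it does not. Otherwise $\dim Z=2$, and we speak of a \emph{$\QQ$-conic bundle germ}.

When $C$ is reducible, each component defines a birational extremal curve germ. It therefore has a type in the classification of Mori \cite{Mori88} and Koll\'ar--Mori \cite{KM92}, recalled in~\ref{irr}. The subject of this paper is the following result of Mori and Prokhorov.

\begin{theorem}[{\cite[Theorem~1.1]{MP24}}]\label{main}
Every extremal curve germ $(X,C)$ whose central curve has $N\ge2$ components belongs to one of the cases of Table~\textup{\ref{table}}. Every case other than \no{10} occurs.
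\end{theorem}

The columns f, d and cb give the values of $N$ allowed for flipping, divisorial and $\QQ$-conic bundle germs. A dash excludes that kind of contraction, and an empty entry imposes no restriction.

\begin{table}[H]
\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|p{6.3cm}|c|c|c|p{4.9cm}}
\hline
&components&f&d&cb&non-Gorenstein points\\\hline
\no1&$X$ is Gorenstein&--&--&$2$&none\\
\no2&$2\times\typec{cAx/2}$, $2\times\typec{cD/2}$ or $2\times\typec{cE/2}$&--&--&$2$&\type{cAx/2}, \type{cD/2} or \type{cE/2}\\
\no3&$N\times\typec{cD/3}$&$2$&$\le4$&$\le5$&\type{cD/3}\\
\no4&$N\times\typec{IIA}$&$\le4$&$\le5$&$\le5$&\type{cAx/4}\\
\no5&$2\times\typec{II^\vee}$&--&--&$2$&\type{cAx/4}\\
\no6&$\typec{II^\vee}+(N-1)\times\typec{IIA}$&--&$\le4$&$\le5$&\type{cAx/4}\\
\no7&$\typec{IIB}+(N-1)\times\typec{IIA}$&--&$2$&$\le3$&\type{cAx/4}\\
\no8&$\typec{IC}+(N-1)\times\typec{k1A}$&$2$&$\le4$&$\le5$&$\frac1m(2,m-2,1)$, $m\ge5$ odd\\
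\no9&$N\times\typec{k1A}$&&&&\type{cA/m}\\\hline
\no{10}&$\typec{k3A}+(N-1)\times\typec{k1A}$&--&$2$&$\le3$&$\frac1{2k-1}(1,-1,k)$ and $\frac12(1,1,1)$\\
\no{11}&\typec{kAD} and $N-1$ components of types \typec{k1A}, \typec{cD/2} or \typec{cAx/2}&$2$&$\le4$&$\le5$&$\frac1{2k-1}(1,-1,k)$ and one of \type{cA/2}, \type{cAx/2}, \type{cD/2}\\\hline
\no{12}&$n\times\typec{k2A}+k\times\typec{k1A}$, $n\ge1$&&&&two or more\\\hline
\end{tabular}
\smallskip
\caption{Germs with reducible central curve}\label{table}
\end{table}

The table is slightly sharper than the one in \cite{MP24}. In \no4 the bound $7$ has become $5$, which is attained. In \no6 we have removed the flipping alternative, which is empty because a component of type \typec{II^\vee} is itself divisorial.

The main difficulty is to show that a component of type \typec{IC}, \typec{kAD} or \typec{k3A} meets no other such component and no component of type \typec{k2A}. In \cite{MP24} the first assertion is taken from the general elephant theorem for reducible fibers \cite[Theorem~1.3, Corollary~1.4]{MP21}. The second is proved in \cite[\S\S3--4]{MP24} by three separate arguments. They deform the germ to a general one, split and glue its conormal sheaves, and construct successive thickenings of the reducible curve.

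We prove both assertions together, computing on one component at a time. A component $C_2$ with two non-Gorenstein points has a double structure on which $\omega_X$ has no sections. By vanishing of $H^1$, the $3$-forms defined along the other component $C_1$ must generate this restriction of $\omega_X$ at the common point. Apart from one easily excluded position of the two curves, this takes two generators, whereas the forms along $C_1$ supply at most one. The last fact is a degree count on the anticanonical surface of the irreducible germ $(X,C_1)$. We need no splitting of a conormal sheaf and no deformation of the reducible germ. From \cite{MP21} we quote only \S5, which concerns irreducible germs. Counting generators of $\omega_X$ also gives most of the bounds on $N$.

Several ideas come from earlier work. Comparing $\gr^0\omega$ on the components of a reducible curve goes back to \cite[(1.14)]{Mori88}, and its use in~\ref{direction} follows \cite[\S3]{MP24}. Our double structures are simple instances of the laminal ideals of \cite[\S8]{Mori88}. The coordinates in Lemma~\ref{semistable} are a weak form of those in \cite{Mori02}. Bounding $N$ by contracting or flipping one component is the method of \cite[\S5]{MP24}, and most of our examples are those of \cite[\S6]{MP24} or variants of them.

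Section~\ref{pre} lists the results we quote and counts generators of $\omega_X$. Section~\ref{key} contains the argument just outlined. The classification is deduced in Section~\ref{pf}, and existence is proved in Section~\ref{ex}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $\omega=\omega_X$ and $K=K_X$. For a point $P$ of index $r$, let $X^\sharp$ be the index-one cover, $\OOO^\sharp$ its local ring, and $\Omega$ a semi-invariant generator of $\omega_{X^\sharp}$. Preimages on $X^\sharp$ are marked by $\sharp$. We normalize $\mumu_r$-weights by $\wt\Omega\equiv1$. Then $\omega_P$ consists of the forms $\phi\Omega$ with $\wt\phi\equiv-1$, and a member of $|-K|$ has a local equation of weight $1$. Put
\[
W_P:=\omega\otimes\CC_P=\omega_P/\mmm_{X,P}\,\omega_P .
\]
For a smooth curve $C\ni P$, let $\gr^0_C\omega$ be the line bundle $(\omega\otimes\OOO_C)/\text{torsion}$. Its fiber at $P$ defines a nonzero functional $\lambda_C\colon W_P\to\CC$, up to a scalar.

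The ideals $\JJJ$ in Section~\ref{key} will be given on the Gorenstein locus, together with a $\mumu_r$-stable extension $\JJJ^\sharp\subset\OOO^\sharp$ at each remaining point. We write $\omega/\JJJ^n$ for the quotient of $\omega$ which is $\omega/\JJJ^n\omega$ on the Gorenstein locus and $(\OOO^\sharp\Omega/(\JJJ^\sharp)^n\Omega)^{\mumu_r}$ at the other points.

\subsection{General facts}
Let $(X,C)$ be an extremal curve germ with $N$ components.

\begin{scase}\label{basic}
The curve $C$ is a tree of smooth rational curves, $\Pic X\simeq\ZZ^N$ by degrees, and every connected proper subcurve defines a birational extremal curve germ. The group of classes of $\QQ$-Cartier Weil divisors fits into an exact sequence
\[
0\longrightarrow\Pic X\longrightarrow\Clsc X\longrightarrow\textstyle\bigoplus_P\ZZ/r_P\ZZ\longrightarrow0,
\]
where $r_P$ is the index of $P$ and $K$ generates each summand. See \cite[\S1]{Mori88} and \cite[\S2]{MP08a}. The descriptions of $C$, $\Pic X$ and $\Clsc X$, and the contractibility of subcurves, remain valid after flipping a component.
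\end{scase}

\begin{scase}\label{w}
For a smooth rational curve $\Gamma$ on a terminal threefold, $K\cdot\Gamma=\deg\gr^0_\Gamma\omega+\sum w_P$. The sum is over the non-Gorenstein points on $\Gamma$, and $w_P\ge1/r_P$. If $\Gamma^\sharp$ is smooth with coordinate $\xi$ and $\xi^i\Omega$ generates $\gr^0_\Gamma\omega$, then $w_P=i/r_P$. If $(X,\Gamma)$ is a birational extremal curve germ, then $\deg\gr^0_\Gamma\omega=-1$, and so $\sum w_P<1$ \cite[(2.3), (2.10)]{Mori88}.
\end{scase}

\begin{scase}\label{van}
Let $\GGG$ be a coherent quotient of $\omega$ supported on $C$. If $f$ is birational, then $H^1(\GGG)=0$ by Grauert--Riemenschneider vanishing; ampleness of $-K$ is not needed here. Suppose that $f$ is a $\QQ$-conic bundle over a smooth base, and let $\sum d_iC_i$ be the cycle of the scheme fiber, so that $-K\cdot\sum d_iC_i=2$. If $H^1(\GGG)\ne0$, then $\GGG$ has length at least $d_i$ at the generic point of $C_i$, for every $i$ \cite[Theorem~4.4]{MP08a}.
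\end{scase}

\begin{convention}\label{conv}
A $\QQ$-conic bundle germ with $N\ge2$ and singular base has $N=2$ and one non-Gorenstein point, and its components are both \typec{II^\vee} or both \typec{k1A} \cite[Theorem~1.3]{MP08b}. It thus falls under \no5 or \no9. Until the end of Section~\ref{pf}, all $\QQ$-conic bundles have smooth base.
\end{convention}

\subsection{Irreducible germs}\label{irr}
Let $(X,C)$ be a birational extremal curve germ with $C$ irreducible. For \ref{types}--\ref{elephant} see \cite[(A.3)]{Mori88}, \cite[\S2]{KM92} and \cite{Mori07}, or the review in \cite[\S5]{MP21}.

\begin{scase}\label{types}
There are at most two non-Gorenstein points. If there is exactly one, the type of the germ is \typec{k1A} or \typec{IC} for a point \type{cA/m}, and \typec{IIA}, \typec{II^\vee} or \typec{IIB} for a point \type{cAx/4}. The types \typec{cAx/2}, \typec{cD/2}, \typec{cE/2}, \typec{cD/3} are named after the point.

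If there are two, the type is \typec{k2A}, \typec{kAD} or \typec{k3A}. For \typec{k2A} both points belong to the series \type{cA/m}. In the other two cases one point $P$ has odd index $m\ge3$ and the other point $R$ has index $2$. For \typec{kAD}, the point $R$ is \type{cA/2}, \type{cAx/2} or \type{cD/2}. For \typec{k3A} it is $\frac12(1,1,1)$, and $X$ also has a singular Gorenstein point.
\end{scase}

\begin{scase}\label{local}
For \typec{IC}, \typec{kAD} and \typec{k3A}, the point $P$ of odd index is $\CC^3_{x,y,z}/\mumu_m(2,-2,1)$, and
\[
\begin{array}{lll}
\typec{IC}:&C^\sharp=\{z=y^2-x^{m-2}=0\},\quad m\ge5,&-K\cdot C=1/m;\\[2pt]
\typec{kAD},\ \typec{k3A}:&C^\sharp=\{z=y=0\},&-K\cdot C=1/(2m).
\end{array}
\]
A point \type{cAx/4} is a hypersurface in $\CC^4_{y_1,\dots,y_4}/\mumu_4(1,1,3,2)$ whose equation is $y_3^2+\beta(y_1,y_2)$ modulo terms of degree $\ge3$, with $\beta$ a nonzero quadratic form \cite{Mori85}. In suitable coordinates,
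\[
\typec{II^\vee}:\ C^\sharp=\{y_3^2-y_1^2=y_2=y_4=0\},\qquad
\typec{IIB}:\ C^\sharp=\{y_3^2-y_4^3=y_1=y_2=0\}.
\]
The degree $-K\cdot C$ is $1/2$ for \typec{II^\vee}, and $1/4$ for \typec{IIA} and \typec{IIB}.
\end{scase}

\begin{scase}\label{elephant}
For \typec{k2A}, \typec{IC}, \typec{kAD} and \typec{k3A}, a general $D\in|-K|$ contains $C$ and has Du Val singularities. On its minimal resolution, $C$ and the exceptional curves form a Dynkin diagram of $(-2)$-curves.
\begin{itemize}
\item For \typec{k2A} it is a chain, in which $C$ separates the curves over the two non-Gorenstein points.
\item For \typec{IC} it is $\mathrm D_m$. The curve $C$ is the end of a short arm, and the other vertices lie over $P$.
\item For \typec{kAD} and \typec{k3A} it is $\mathrm D_n$ with $n\ge m+2$. Counting from the end of the long arm, the first $m-1$ vertices lie over $P$ and the next one is $C$.
\end{itemize}
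\end{scase}

\begin{scase}\label{div}
Gorenstein germs and germs of types \typec{II^\vee}, \typec{IIB}, \typec{k3A} are divisorial \cite[(6.2)]{Mori88}, \cite[(4.5), (5.1)]{KM92}. So is a germ of type \typec{kAD} with $m=3$. Indeed, it deforms to \typec{k3A} by \cite[Remark~1]{Mori07} and \cite[\S5]{MP21}, while flipping germs deform to flipping germs \cite[Theorem~3.2]{MP11}. The target of an irreducible divisorial germ is terminal \cite[Theorem~3.1]{MP11}.
\end{scase}

\begin{scase}\label{flip}
If $(X,C)$ is flipping, then the flipped curve $C^+\subset X^+$ is irreducible \cite[(13.4)]{KM92}. For \typec{IC} and \typec{kAD}, the threefold $X^+$ has at most one non-Gorenstein point, and its index is $2$ \cite[Appendix, A.3, A.4]{KM92}.
\end{scase}

By \ref{basic} and \ref{local}, we have $\Clsc X=\ZZ K$ for the types \typec{IIA}, \typec{IIB}, \typec{IC}, \typec{kAD} and \typec{k3A}. Also $\Clsc X\simeq\ZZ$ if the only non-Gorenstein point has prime index: since $K\cdot C\notin\ZZ$, a class of degree $0$ is Cartier, hence trivial. The following consequences are standard.

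\begin{lemma}\label{step}
Let $(X,C)$ be as in \textup{\ref{irr}}.
\begin{enumerate}
\item If $f$ is divisorial and $\Clsc X=\ZZ K$, then $Z$ is Gorenstein. For \typec{II^\vee} the index of $Z$ is at most $2$.
\item If $f$ is flipping and $\Clsc X\simeq\ZZ$, then the indices of the points of $X^+$ are pairwise coprime. If $\Clsc X=\ZZ K$, then $K_{X^+}\cdot C^+\le1$.
\item If $f$ is flipping and $rK$ is Cartier, then every point of $X^+$ has index less than $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The divisor $f^*K_Z$ is integral, $\QQ$-Cartier and of degree $0$. So it is trivial when $\Clsc X=\ZZ K$. For \typec{II^\vee} its local class is an even multiple of $K$, so $2f^*K_Z\sim0$.

(ii) On each side of the flip, every $\QQ$-Cartier class is $\QQ$-linearly equivalent to a multiple of the canonical class. Hence $\Clsc X^+\simeq\Clsc X$, and coprimality follows from the sequence in \ref{basic}. If $K$ is a generator, a Cartier divisor of degree $1$ on $C^+$ is an integral multiple of $K_{X^+}$.

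(iii) Exceptional divisors over $X$ have discrepancy at least $1/r$, and the flip strictly increases the discrepancies of those centered in $C^+$ \cite[Lemma~3.38]{KM98}. Over a terminal point of index $s>1$ there is a divisor of discrepancy $1/s$ \cite{Kaw93}.
\end{proof}

\subsection{Generators of the canonical sheaf}
Let $C=\bigcup C_i$ be a compact curve with smooth components on a terminal threefold. Let $n_P$ be the number of components through $P$, and $\rho_P$ the rank of their functionals $\lambda_{C_i}$ on $W_P$. Let $\GGG$ be the image of $\omega\to\bigoplus\gr^0_{C_i}\omega$. The cokernel has finite length, and its fiber at $P$ has dimension $n_P-\rho_P$. Therefore
\begin{equation}\label{count}
H^1(\GGG)=0\quad\Longrightarrow\quad\sum_P(n_P-\rho_P)\le\sum_i h^0(\gr^0_{C_i}\omega).
\end{equation}

\begin{scorollary}[{cf.\ \cite[(1.14)]{Mori88}}]\label{indep}
Let $(X,C)$ be an extremal curve germ.
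\begin{enumerate}
\item If $f$ is birational or $-K\cdot C\neq2$, then the functionals of the components through any point $P$ are linearly independent. In particular $n_P\le\dim W_P$.
\item If $X$ is not Gorenstein and $P\in C_i\cap C_j$ with $i\ne j$, then $\lambda_{C_i}$ and $\lambda_{C_j}$ are not proportional. In particular $P$ is not Gorenstein.
\end{enumerate}
\end{scorollary}

\begin{proof}
In (i), $H^1(\GGG)=0$ by \ref{van}, and the right side of \eqref{count} vanishes by \ref{w}. For (ii), apply (i) to $C_i\cup C_j$. This germ is birational unless it is all of $C$, in which case $-K\cdot C<2$ by \ref{w}.
\end{proof}

\begin{slemma}\label{dim}
We have $\dim W_P=3$ at a point of index $2$, $\dim W_P\le4$ at a point \type{cD/3}, and $\dim W_P\le5$ at a point \type{cAx/4}.
\end{slemma}

\begin{proof}
We use the weights from \cite{Mori85} and omit the factor $\Omega$. For index $2$ they are $(1,1,1,0)$, and the three odd coordinates form a basis. For \type{cD/3} the coordinates $u,x,y,z$ have weights $(0,2,1,1)$, so $x,y^2,yz,z^2$ span $W_P$. For \type{cAx/4} it is spanned by $y_3$, $y_1y_4$, $y_2y_4$ and the four cubic monomials in $y_1,y_2$. Multiplying the equation by $y_1$ and $y_2$ gives the two relations $y_1\beta=y_2\beta=0$ in $W_P$.
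\end{proof}

\section{Cases \typec{IC}, \typec{kAD} and \typec{k3A}}\label{key}

\begin{setup}\label{setup}
Let $(X,C_1\cup C_2)$ be an extremal curve germ in which $C_1$ has type \typec{IC}, \typec{kAD} or \typec{k3A}, and $C_2$ has one of these types or type \typec{k2A}. Their common point $T$ is non-Gorenstein by Corollary~\ref{indep}. Let $V$ be the space of sections of $\omega$ on the germ $(X,C_1)$.
\end{setup}

\begin{theorem}\label{exclude}
There is no germ as in \textup{\ref{setup}}.
\end{theorem}

The contradiction will come from the next lemma. The two lemmas after it concern irreducible germs only.

\begin{lemma}\label{extension}
In Setup~\textup{\ref{setup}}, suppose that $C_2$ contains a point $Q\ne T$ of index $n\ge3$ at which $C_2^\sharp$ is smooth. Let $\GGG=\omega/\FFF$ be supported on $C_2$, of generic length $2$, with $H^0(\GGG)=0$. Then $V\to\GGG\otimes\CC_T$ is surjective.
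\end{lemma}

\begin{proof}
Put $\FFF_k=\III_{C_1}^k\omega$. We claim that $H^1(\omega/(\FFF\cap\FFF_k))=0$. By \ref{van}, it suffices to show that $d_2\ge3$ if $f$ is a $\QQ$-conic bundle. A semi-invariant function at $Q$ restricting to a coordinate on $C_2^\sharp$ defines a Weil divisor $B$ on $X$ with $B\cdot C_1=0$ and $B\cdot C_2=1/n$. Its degree on a general fiber is $d_2/n$ and is an integer. So $d_2\ge n\ge3$, as claimed.

Now use $H^0(\GGG)=0$ and the exact sequence
\[
0\longrightarrow\omega/(\FFF\cap\FFF_k)\longrightarrow\GGG\oplus\omega/\FFF_k\longrightarrow\omega/(\FFF+\FFF_k)\longrightarrow0 .
\]
They show that $H^0(\omega/\FFF_k)$ surjects onto the last term, and hence onto $\GGG\otimes\CC_T$. By the theorem on formal functions for the contraction of $C_1$, the spaces $V$ and $H^0(\omega/\FFF_k)$ have the same image in $W_T$ for $k\gg0$.
\end{proof}

\subsection{}\label{degree}
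Let $C\simeq\PP^1$ lie on a surface $D$ with Du Val singularities. For a Weil divisor $L$ and an effective Weil divisor $Y$ on $D$, put $\OOO_Y(L)=\OOO_D(L)/\OOO_D(L-Y)$. Then $\OOO_C(L)$ is a line bundle. Define the order of a nonzero section at a point as the local intersection number of $C$ with the divisor of a local lift to $\OOO_D(L)$. These orders are nonnegative, they are positive where $L$ is not Cartier, and their sum is $L\cdot C$. In particular $h^0(\OOO_C(L))=0$ if $L\cdot C<0$, and $h^0(\OOO_C(L))\le1$ if $L\cdot C<1$. When $D\subset X$, the letter $K$ continues to mean the restriction of $K_X$.

\subsection{}\label{J}
Let $(X,C)$ be of type \typec{IC}, \typec{kAD} or \typec{k3A}, and take $D$ as in \ref{elephant}. Since $(D,P)$ is of type $\mathrm A_{m-1}$, its cover $D^\sharp$ of degree $m$ is smooth. Its equation has weight $1$ and vanishes on $C^\sharp$, so we may assume that $D^\sharp=\{z=0\}$ in \ref{local}. Define a divisor on $D$ by
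\[
Y=C\quad\text{for \typec{IC}},\qquad Y=2C\quad\text{for \typec{kAD} and \typec{k3A}}.
\]
The Dynkin diagrams show that $Y$ is Cartier away from $P$, and that on $D$
\[
C^2=-2+\tfrac{2(m-2)}m=-\tfrac4m,\qquad\text{respectively}\qquad C^2=-2+\tfrac{m-1}m+1=-\tfrac1m .
\]
Let $\JJJ$ be the ideal of $Y$ in $X$. On every index-one cover it is generated by a regular sequence $d,g$, where $d$ defines $D$ and $g$ lifts an equation of $Y$ in $D$. We take $g$ invariant at $R$. At $P$ we have $\JJJ^\sharp=(z,y^2-x^{m-2})$, respectively $\JJJ^\sharp=(z,y^2)$.

\begin{lemma}\label{exceptional}
In the notation of \textup{\ref{J}}, the following hold.
\begin{enumerate}
\item $H^0(\omega/\JJJ)=0$.
\item $h^0(\omega/\JJJ^2)\le1$ if $m=5$, and $h^0(\omega/\JJJ^2)=0$ if $m\ge7$.
\item For \typec{kAD} and \typec{k3A}, the kernel of $W_R\to(\omega/\JJJ)\otimes\CC_R$ has dimension at most $1$.
\end{enumerate}
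\end{lemma}

\begin{proof}
We have $\omega/\JJJ=\OOO_Y(K)$. Since $d,g$ is a regular sequence and $D\sim-K$, multiplication by $d$ gives an exact sequence
\[
0\longrightarrow\OOO_Y(2K)\longrightarrow\omega/\JJJ^2\longrightarrow\OOO_{2Y}(K)\longrightarrow0 .
\]
The left term has no sections. Indeed, $2K\cdot C<0$. If $Y=2C$ we must also consider $\OOO_C(2K-C)$, but $2K-C$ has degree $0$ and is not Cartier at $R$. It remains to examine the graded pieces $\OOO_C(K-jC)$ of the right term.

For \typec{IC} these are $j=0,1$, with $(K-jC)\cdot C=-1/m$ and $3/m$. The first has no sections. At $P$, a section of the second is $\phi\cdot(y^2-x^{m-2})\Omega$, where $\phi\in\OOO_{C^\sharp}=\CC\{t^2,t^{m-2}\}$ has weight $3$. If $\phi$ has order $i$ in $t$, the section has order $i/m$. So $i\le3$ and $i\equiv3\pmod m$. Thus $3$ lies in the semigroup generated by $2$ and $m-2$, which forces $m=5$. In that case $h^0\le1$, since $3/5<1$.

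For \typec{kAD} and \typec{k3A} we have $0\le j\le3$ and $(K-jC)\cdot C=(2j-1)/(2m)$. At $P$, a nonzero section has leading term $x^iy^j\Omega$ and order $i/m$. Hence
\[
2i\equiv2j-1\pmod m,\qquad 0\le 2i\le2j-1 .
\]
By parity $2i\ne2j-1$, so $2j-1\ge m$. There are therefore no sections for $j\le1$, and none at all for $m\ge7$. For $m=5$ only $j=3$ can contribute, and $h^0\le1$ since the degree is $1/2$. This proves (i) and (ii).

Finally, the kernel of $\omega\to\omega/\JJJ$ at $R$ is $\OOO_{X,R}\cdot d\cdot\Omega+g\,\omega_R$, with $g\in\mmm_{X,R}$. This gives (iii).
\end{proof}

\begin{lemma}\label{semistable}
Let $(X,C)$ be of type \typec{k2A}. There is an ideal $\JJJ$ defining a double structure on $C$ such that $H^0(\omega/\JJJ)=0$. At either non-Gorenstein point,
\[
\OOO^\sharp/\JJJ^\sharp=\CC\{\xi\}[\zeta]/(\zeta^2),
\]
where $\xi$ is a semi-invariant coordinate on $C^\sharp$ and $\wt\zeta\equiv1$. If $X^\sharp$ is smooth, it has coordinates $\xi,\eta,\zeta$ with $\wt\eta\equiv-\wt\xi$ and $C^\sharp=\{\eta=\zeta=0\}$.
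\end{lemma}

\begin{proof}
By \ref{elephant}, $D$ is a crepant partial resolution of a singularity $ab=u^s$, so it is toric. The function $u$ vanishes simply along $C$. It extends to $X$, because $H^1(\OOO_X(-D))=H^1(\omega)=0$. Near the Gorenstein points of $C$, where $D$ and $X$ are smooth, put $\JJJ=(u)+\OOO_X(-2D)$.

At a non-Gorenstein point, $D^\sharp=\{\xi\eta=u^k\}$ for some $k\ge1$, with $\wt\eta\equiv-\wt\xi$, and $C^\sharp$ is the $\xi$-axis. Lift $\xi,\eta$ to semi-invariants on $X^\sharp$, and let $\zeta$ be the equation of $D^\sharp$. Then
\[
X^\sharp=\{\xi\eta=u^k+\zeta\phi\}\subset\CC^4_{\xi,\eta,\zeta,u},
\]
and $\phi(0)=0$ because $\wt\phi\equiv-1$. After subtracting a multiple of $\zeta$ from $\eta$, we may assume that $\phi\in(\eta,\zeta,u)$. Put $\JJJ^\sharp=(\eta,u,\zeta^2)$. In $\CC^4$ this ideal contains the equation of $X^\sharp$, so the quotient ring is as stated. At the nearby points of $C^\sharp$ the equation gives $\eta\in(u,\zeta^2)$, so the two definitions agree. If $X^\sharp$ is smooth, then $k=1$ and $u$ can be eliminated.

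The sheaf $\omega/\JJJ$ is an extension of $\OOO_C(K)$ by $\OOO_C(K-D)=\OOO_C(2K)$. Neither has sections, since $K\cdot C<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{exclude}}
Let $\JJJ_i$ be the ideal attached to $C_i$ by \ref{J} or Lemma~\ref{semistable}, and put $\GGG=\omega/\JJJ_2$. Thus $H^0(\GGG)=0$.

\begin{scase}
Suppose that $T$ has index $2$. Then neither component is \typec{IC}, and by \ref{w} the second non-Gorenstein point of $C_2$ has index at least $3$. By Lemma~\ref{exceptional}(i),(iii), the image of $V$ in $W_T$ has dimension at most $1$. On the other hand, $\dim\GGG\otimes\CC_T\ge2$. For \typec{k2A} this space has basis $\xi\Omega,\zeta\Omega$, and for the other two types we use Lemmas~\ref{dim} and~\ref{exceptional}(iii). This contradicts Lemma~\ref{extension}.
\end{scase}

\begin{scase}\label{direction}
So $T=P$ is the point $\frac1m(2,-2,1)$. Let $\mathfrak b\subset\OOO^\sharp$ be generated by all semi-invariants of weights $1$ and $-2$. In any coordinates as in \ref{local}, $\mathfrak b=(y,z,x^{(m+1)/2})$. So $(\OOO^\sharp\Omega/\mathfrak b\Omega)^{\mumu_m}$ is the line spanned by $x^{(m-1)/2}\Omega$. If the ideal of $C_i^\sharp$ lies in $\mathfrak b$, then $\lambda_{C_i}$ is the projection onto this line. By Corollary~\ref{indep}(ii), this cannot happen for both components.

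By \ref{local}, it does happen for the types \typec{IC}, \typec{kAD} and \typec{k3A}. Hence $C_2$ is of type \typec{k2A}. Comparing the weights of $\xi,\eta,\zeta$ with $(2,-2,1)$, we get $\wt\xi\equiv\pm2$. If $\wt\xi\equiv2$, then $(\eta,\zeta)\subset\mathfrak b$. Therefore $\wt\xi\equiv-2$.
\end{scase}

\begin{scase}
It follows that $\GGG_P$ is spanned over $\CC\{\xi^m\}$ by
\[
e_1=\xi^{(m+1)/2}\,\Omega,\qquad e_2=\xi\zeta\,\Omega .
\]
Neither monomial divides the other, so they form a basis of $\GGG\otimes\CC_P$. On $C_2$ we have $w_P=(m+1)/(2m)>1/2$, so the other non-Gorenstein point has index at least $3$. By Lemma~\ref{extension}, the map $V\to\GGG\otimes\CC_P$ has rank $2$. We show that its rank is at most $1$.

If $m=3$, then $(X,C_1)$ is divisorial with Gorenstein terminal target, by \ref{div} and Lemma~\ref{step}(i). The space $V$ is the canonical module of the target, which has one generator. So the rank is at most $1$.

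Let $m\ge5$. One generator of $\JJJ_1^\sharp$ has weight $1\not\equiv\wt\xi$, and the other has no linear term. So in $\CC\{\xi\}[\zeta]/(\zeta^2)$ the image of $\JJJ_1^\sharp$ lies in $(\xi^2,\zeta)$, and the image of $(\JJJ_1^\sharp)^2$ lies in $(\xi^4,\xi^2\zeta)$. Now apply Lemma~\ref{exceptional}(ii). If $m\ge7$, every form in $V$ lies in $(\JJJ_1^\sharp)^2\Omega$, so its $e_2$-coordinate is zero. If $m=5$, both coordinates vanish on invariant forms in $(\JJJ_1^\sharp)^2\Omega$. The map then factors through $H^0(\omega/\JJJ_1^2)$, which has dimension at most $1$.

In every case we have a contradiction, and Theorem~\ref{exclude} is proved.\qed
\end{scase}

\section{Proof of Theorem~\ref{main}}\label{pf}

\subsection{The types of the components}
If $X$ is Gorenstein, then by Corollary~\ref{indep}(i) two meeting components cannot form a birational germ. So they exhaust $C$, and we are in case \no1. Assume that $X$ is not Gorenstein. By Corollary~\ref{indep}(ii), components meet only at non-Gorenstein points.

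\begin{scase}
Suppose that some component $C_1$ has type \typec{IC}, \typec{k3A} or \typec{kAD}. By Theorem~\ref{exclude}, a component meeting $C_1$ is not \typec{IC} and has no non-Gorenstein point off $C_1$. As $C$ is connected, all components meet $C_1$. By \ref{types} and \ref{local} we are in case \no8, \no{10} or \no{11}; note that $\frac1m(2,-2,1)=\frac1{2k-1}(1,-1,k)$ for $m=2k-1$.
\end{scase}

\begin{scase}
Suppose that these three types are absent. Then a component through a point of the series \type{cA/m} is \typec{k1A} or \typec{k2A}, and all its non-Gorenstein points belong to that series. So if $X$ has such a point, connectedness gives case \no9 or \no{12}.
\end{scase}

\begin{scase}
Otherwise there is a single non-Gorenstein point $P$, and it lies on all components. If $P$ is \type{cAx/2}, \type{cD/2} or \type{cE/2}, a birational germ with this non-Gorenstein point has irreducible central curve \cite[(4.2), (4.7)]{KM92}. As in the Gorenstein case, we get \no2. If $P$ is \type{cD/3}, we get \no3.

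Let $P$ be \type{cAx/4}. Restrict the generators of $W_P$ listed in Lemma~\ref{dim} to the curves in \ref{local}. For both \typec{II^\vee} and \typec{IIB}, only $y_3\Omega$ has nonzero image under $\lambda_C$; for \typec{II^\vee} we use $y_1^3=(y_1y_3)y_3$. So for both types $\ker\lambda_C$ consists of the classes of forms $\phi\Omega$ where $\phi$ has no linear term. This condition does not depend on coordinates. By Corollary~\ref{indep}(ii), at most one component has one of these two types, and we get \no4, \no6 or \no7.
\end{scase}

\subsection{The number of components}
It remains to bound $N$ in the cases \no3, \no4, \no6--\no8, \no{10} and \no{11}. Let $C_1$ be the component listed first in the table. It meets all the others and contains all non-Gorenstein points. Removing a component other than $C_1$ from a $\QQ$-conic bundle germ leaves a birational germ. So the bounds in the column cb follow from the birational ones, except that in \no4 this gives only $N\le6$. But then $-K\cdot C=N/4<2$, and Corollary~\ref{indep}(i) with Lemma~\ref{dim} gives $N\le5$.

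From now on $f$ is birational. The same two statements give $N\le4$ in \no3 and $N\le5$ in \no4.

\begin{scase}
In the other cases, suppose first that $(X,C_1)$ is divisorial. By \ref{div} this always holds in \no6, \no7 and \no{10}. Then $f$ is not flipping. Let $\varphi\colon X\to X'$ contract $C_1$ to a point $P'$. Since $K-\varphi^*K_{X'}$ is effective and exceptional, the images of the other components are $K_{X'}$-negative. They form a birational extremal curve germ and all pass through $P'$. So $N-1\le\dim W_{P'}$. By Lemmas~\ref{step}(i) and~\ref{dim}, $N\le4$ in \no6, and $N=2$ otherwise.
\end{scase}

\begin{scase}\label{afterflip}
Suppose that $(X,C_1)$ is flipping, and let $X\dashrightarrow X^+$ be its flip, with flipped curve $C_1^+$. For $i\ge2$, the proper transform $C_i^+$ meets $C_1^+$ in one point, and $K_{X^+}\cdot C_i^+\le K\cdot C_i<0$ because discrepancies do not decrease \cite[Lemma~3.38]{KM98}. All non-Gorenstein points of $X^+$ lie on $C_1^+$. By \ref{van}, the inequality \eqref{count} applies to $X^+$ and gives
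\[
N-1=\sum_{P\in C_1^+}(n_P-1)\le h^0(\gr^0_{C_1^+}\omega_{X^+})+\sum_{P\in C_1^+}(\dim W_P-1).
\]
In \no8 and \no{11} we have $K_{X^+}\cdot C_1^+\le1$ by Lemma~\ref{step}(ii). By \ref{w} and \ref{flip}, the right side is at most $2+0$ if $X^+$ is Gorenstein, and at most $1+2$ otherwise. Hence $N\le4$.
\end{scase}

\begin{scase}
Finally, let $f$ itself be flipping. Then each $C_i^+$ with $i\ge2$ in \ref{afterflip} is a flipping curve, so it meets $C_1^+$ at a non-Gorenstein point. Those through a given point form a flipping germ with just that non-Gorenstein point.

For $r=2,3$, let $\nu_r$ be the supremum of the number of components of a flipping germ whose only non-Gorenstein point has index $r$. Apply the preceding paragraph to such a germ. By Lemma~\ref{step}(ii),(iii), the indices on $X^+$ are pairwise coprime and less than $r$. So $\nu_2\le1$ and $\nu_3\le1+\nu_2\le2$, which settles \no3. In the same way $N\le1+\nu_2+\nu_3\le4$ in \no4. By \ref{flip}, $N\le1+\nu_2\le2$ in \no8 and \no{11}.
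\end{scase}

This proves the classification. The existence assertion is proved in the next section.

\section{Examples}\label{ex}

We realize every case except \no{10}. In the cases \no1--\no9 and \no{11} we realize each kind of contraction that the table allows.

\subsection{Cases \no1, \no2 and \no5}
For \no1 take $\{x_0x_1=ux_2^2\}\subset\PP^2\times\CC^2_{u,v}$. For \no5 see the example following Theorem~1.3 in \cite{MP08b}, with $k\ge1$. For \no2, as in \cite[\S6]{MP24}, take
\[
\{x_1x_2-yu=x_3^2+y\phi(u,v)+u(x_1^2+x_2^2)=0\}\subset\PP(1,1,1,2)\times\CC^2_{u,v}.
\]
The central fiber has two components, and the threefold is smooth along them except at their common point. That point is
\[
\{x_3^2+\phi(x_1x_2,v)+x_1x_2(x_1^2+x_2^2)=0\}/\mumu_2(1,1,1,0).
\]
It is \type{cAx/2}, \type{cD/2} or \type{cE/2} for $\phi=v^2$, $v^3+uv$ or $v^3$, respectively.

\subsection{Construction}\label{construction}
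We use the following standard result; see \cite[(11.4)]{KM92} and \cite[\S6]{MP19}. Let $(H,C)$ be a normal surface germ with a $K_H$-negative contraction $H\to H_Z$ of $C$, which is either a rational curve fibration or birational onto a rational singularity. Suppose that each singular point of $H$ is given as a Cartier divisor in a terminal threefold singularity. Then there is an extremal curve germ $(X,C)$ with these local models, such that $H\in|\OOO_X|$ and $f$ induces $H\to H_Z$.

If $H\to H_Z$ is a fibration, then $f$ is a $\QQ$-conic bundle. If $H_Z$ is a Du Val point, then $K_Z$ is Cartier, so $f$ is divisorial. In the birational case let $\kappa$ be the self-intersection on $H$ of the $\QQ$-cycle supported on $C$ which has the same degrees as $K_H$.

\begin{slemma}\label{criterion}
If $\kappa>-1$, then $f$ is flipping.
\end{slemma}

\begin{proof}
Otherwise let $E$ be the exceptional divisor, which is $\QQ$-Cartier \cite[Theorem~3.1]{MP11}. On a general fiber of the function defining $H$, it cuts out $n\ge1$ disjoint $(-1)$-curves. So $\Gamma=E|_H$ satisfies $\Gamma^2=K_H\cdot\Gamma=-n$. The intersection form on $C$ is negative definite, so $n^2\le|\kappa|\,n$ by the Cauchy--Schwarz inequality. Hence $\kappa\le-1$.
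\end{proof}

\subsection{Local models}
We write $[a_1,\dots,a_s]$ for a chain of rational curves of self-intersections $-a_i$, and $\langle b;\dots\rangle$ for a star with central $(-b)$-curve and the listed arms. The divisor $\{xy=z^r\}$ in $\frac1r(1,-1,1)$ has graph $[4]$, $[5,2]$, $[6,2,2]$ for $r=2,3,4$. We also use three star-shaped models; compare \cite[(6.7), (7.7.1), (10.7)]{KM92}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
&(X,P)&\text{equation of }H&\text{graph}\\\hline
S_1&\{u^2+x^3+y^3+z^3=0\}/\mumu_3(0,2,1,1)&u&\langle2;[3],[3],[3]\rangle\\
S_2&\{y_1y_2+y_3^2+y_4^3=0\}/\mumu_4(1,1,3,2)&y_4^2+y_3(y_1+y_2)&\langle2;[4],[4],[2]\rangle\\
S_3&\CC^3/\mumu_5(2,3,1)&x^2z+yz^2+y^5&\langle4;[4],[2],[2],[2,2]\rangle
\end{array}
\]
For $S_1$ and $S_2$, blow up the simple elliptic point $H^\sharp$ and take the quotient. For $S_3$, use the blowup with weights $\frac15(3,2,4)$. In each case the exceptional curve is rational, of self-intersection $-1$, $-1$, $-25/12$ respectively, and the cyclic quotient points on it give the arms. In $S_3$, the $x$-axis meets the outer curve of the arm $[2,2]$ transversally. The curve $(t^2,t^3,-t^{11}+\cdots)$ on $H$, which is of type \typec{IC}, meets the inner curve transversally.

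The last model $S_4$ is the divisor in a \type{cAx/4} point from \cite[(1.4.1) and \S3]{MP14}. Here $\bullet$ is a curve of type \typec{IIB}, and unmarked white vertices are $(-2)$-curves:
\[
\begin{array}{c@{\,}c@{\,}c@{\,}c@{\,}c@{\,}c@{\,}c@{\,}c@{\,}c}
\overset3\circ&-&\overset4\circ&-&\circ&-&\circ&-&\circ\\
&&|&&|\\
&&\underset3\circ&&\circ&-&\bullet
\end{array}
\]

\subsection{Cases \no3, \no4, \no6--\no9 and \no{11}}
We obtain $(H,C)$ by gluing $(-1)$-curves transversally to these resolutions, at distinct points, and contracting the original exceptional curves. In three cases we first attach a special curve $C_1$.
\begin{itemize}
\item In \no7 it is the curve $\bullet$ of $S_4$.
\item In \no8 it extends the \typec{IC} curve of $S_3$.
\item In \no{11} it extends the $x$-axis of $S_3$ and joins it to a second singular point $[4]$.
\end{itemize}
Blowing down $C_1$ and the resulting $(-1)$-curves leaves $[2,2]$ in \no7, and $\langle2;[4],[2],[2]\rangle$ in \no8 and \no{11}. The next table gives the numbers of further $(-1)$-curves attached to the indicated vertices, and their degrees.
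\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|cc|c|c}
\text{case}&\text{vertices}&-K_H\cdot C_i&\text{f}&\kappa&\text{d}&\text{cb}\\\hline
\no3&\text{ends of }S_1&\frac13,\frac13,\frac13&1,1,0&-\frac12&1,1,1&2,1,1\\
\no4&\text{ends of }S_2&\frac14,\frac14,\frac12&1,1,0&-\frac15&2,2,0&3,2,0\\
\no6&\text{ends of }S_2&\frac14,\frac14,\frac12&&&1,0,1&2,2,1\\
\no7&(-3)\text{-curves of }S_4&\frac14,\frac14&&&1,0&1,1\\
\no8,\ \no{11}&\text{arm }[4]\text{ of }S_3&\frac15&1&-\frac12&2&3\\
\no9&\text{both curves of }[5,2]&\frac13,\frac23&2,0&-\frac25&3,0&4,1
\end{array}
\]
The degree $-K_H\cdot C_1$ is $\frac14$, $\frac15$, $\frac1{10}$ in \no7, \no8, \no{11}. Successively blowing down $(-1)$-curves shows that the configurations in the column cb are fibers, and that the others contract to quotient singularities or smooth points. So \ref{construction} applies. The germs in the column f are flipping by Lemma~\ref{criterion}. Those in the column d are divisorial: either $H_Z$ is Du Val, or there is a component \typec{II^\vee} or \typec{IIB}.

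Two identifications of types need comment; the rest follow from the local models and Section~\ref{pf}.

\begin{scase}
In $S_2$, a curve of degree $\frac12$ is \typec{II^\vee} by \ref{local}. A curve of degree $\frac14$ is \typec{IIA} or \typec{IIB}. Contracting it alone gives the non-Gorenstein surface point $\langle2;[3],[4],[2]\rangle$, so it is not \typec{IIB}, by \ref{div} and Lemma~\ref{step}(i).
\end{scase}

\begin{scase}
In \no{11} the only singular points on $C_1$ are two cyclic quotient points, so $C_1$ is \typec{kAD} or \typec{k2A}. Suppose it is \typec{k2A}. Take $D,u,\JJJ$ from the proof of Lemma~\ref{semistable}, and let $h$ be the equation of $H$. Then $h\in\JJJ$, because $\III_{C_1}/\JJJ\simeq\OOO_{C_1}(K)$ has no sections. At both singular points $u|_D=\xi\eta$ and $h|_D\in(\xi\eta,\eta^r)\OOO_D$, where $r$ is the index. Hence $(h/u)|_D$ restricts to a holomorphic function on $C_1$. This constant vanishes at the point of index $5$, where $h$ has no quadratic term. So $h\in\III_{C_1}^2$ generically, contradicting the normality of $H$.
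\end{scase}

\subsection{Case \no{12}}
Take the chain $[2,5,1,2,2,6,1]$ and contract $[2,5]$ and $[2,2,6]$. The two remaining curves have anticanonical degrees $\frac1{12}$ and $\frac14$, and the whole chain blows down to $[2,2,4]$. So \ref{construction} applies. The first curve contains points of indices $3$ and $4$, hence it is \typec{k2A}. The second is \typec{k1A}. The proof of Theorem~\ref{main} is now complete.\qed

\begin{thebibliography}{MP08b}

\bibitem[Kaw93]{Kaw93}
Y.~Kawamata, \emph{The minimal discrepancy coefficients of terminal singularities in dimension $3$}, appendix to V.~V.~Shokurov, \emph{$3$-fold log flips}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 95--202.

\bibitem[KM92]{KM92}
J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

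\bibitem[Mor85]{Mori85}
S.~Mori, \emph{On $3$-dimensional terminal singularities}, Nagoya Math. J. \textbf{98} (1985), 43--66.

\bibitem[Mor88]{Mori88}
S.~Mori, \emph{Flip theorem and the existence of minimal models for $3$-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[Mor02]{Mori02}
S.~Mori, \emph{On semistable extremal neighborhoods}, Adv. Stud. Pure Math. \textbf{35} (2002), 157--184.

\bibitem[Mor07]{Mori07}
S.~Mori, \emph{Errata to ``Classification of three-dimensional flips''}, J. Amer. Math. Soc. \textbf{20} (2007), 269--271.

\bibitem[MP08a]{MP08a}
S.~Mori and Yu.~Prokhorov, \emph{On $\QQ$-conic bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369.

\bibitem[MP08b]{MP08b}
S.~Mori and Yu.~Prokhorov, \emph{On $\QQ$-conic bundles, II}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 955--971.

\bibitem[MP11]{MP11}
S.~Mori and Yu.~Prokhorov, \emph{Threefold extremal contractions of type \textup{(IA)}}, Kyoto J. Math. \textbf{51} (2011), 393--438.

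\bibitem[MP14]{MP14}
S.~Mori and Yu.~Prokhorov, \emph{Threefold extremal contractions of types \textup{(IC)} and \textup{(IIB)}}, Proc. Edinb. Math. Soc. \textbf{57} (2014), 231--252; arXiv:1106.5180.

\bibitem[MP19]{MP19}
S.~Mori and Yu.~Prokhorov, \emph{Threefold extremal curve germs with one non-Gorenstein point}, Izv. Math. \textbf{83} (2019), 565--612.

\bibitem[MP21]{MP21}
S.~Mori and Yu.~Prokhorov, \emph{General elephants for threefold extremal contractions with one-dimensional fibers: exceptional case}, Sb. Math. \textbf{212} (2021), 351--373; arXiv:2002.10693.

\bibitem[MP24]{MP24}
S.~Mori and Yu.~Prokhorov, \emph{Toward the classification of threefold extremal contractions with one-dimensional fibers}, arXiv:2410.03165.

\end{thebibliography}
\end{document}
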